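\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\eps}{\epsilon}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{The Structural Sensitivity of LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a Lempel--Ziv 77 (LZ77) parse has to change when its input is edited.

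Bathie, Huber, Lagarde and Zemmari showed that $k$ substitutions raise the number of phrases from $z$ to at most $3z+4k$. The phrases themselves are much more fragile: one edit can replace a constant fraction of them. Locally consistent parsing avoids this, at the cost of a logarithmic factor in size.

We remove that factor. For words of length at most $N$, we give a deterministic polynomial-time algorithm that outputs a valid LZ77 parse with $O(z)$ phrases, of which any insertion, deletion or substitution changes only $\log N\cdot(\log\log N)^{1+o(1)}$.

We then determine the trade-off between size and stability, up to polylogarithmic factors. Over large alphabets, the best randomized parser with at most $rz$ phrases changes, per edit and in expectation,
\begin{itemize}
\item $\widetilde\Theta(N^{2/3})$ phrases if $1<r<2$,
\item $\widetilde\Theta(N^{1/2})$ phrases if $2<r<3$,
\item polylogarithmically many phrases if $r>3$.
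\end{itemize}
The three upper bounds come from one parser that is nearly optimal on every individual word. Under substitutions, they also hold for the encoded triples, pointers included.
\end{abstract}

\section{Introduction}\label{sec:intro}

Should similar words have similar compressed forms? Work on this question goes back to the \emph{one-bit catastrophe} for LZ78: Lagarde and Perifel~\cite{LP18} proved that one extra bit can badly damage the compression of a word. Akagi, Funakoshi and Inenaga~\cite{AFI23} then measured the effect of one edit on many compressors. For LZ77~\cite{ZL77}, they showed that the number $C(w)$ of phrases at most doubles. Bathie, Huber, Lagarde and Zemmari~\cite{BHLZ26} proved that $C(w')\le 3C(w)+4k$ after $k$ substitutions and that the constant $3$ is optimal. Inenaga~\cite{Ine26} obtained the exact bound $3C(w)+3k-6$ for $k\ge2$ edits of any type.

These results compare the \emph{sizes} of two outputs. As Akagi et al.\ point out, they say nothing about how the outputs themselves differ, which is what sensitivity means for graph algorithms~\cite{VY21,KY23}. This stronger property is the one needed when versions of a file are compressed independently and then synchronized or deduplicated. It is the aim of the \texttt{-{}-rsyncable} option of \texttt{gzip}, and information theorists have studied it for stochastic sources~\cite{MM08,VKG08,VT19}. Greedy LZ77 does not have it. One edit can move all later phrase boundaries, and can destroy the only source of many phrases at once. The dynamic algorithm of Boneh, Golan and Kraus~\cite{BGK25} maintains the greedy parse only implicitly.

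For worst-case inputs, the standard remedy is locally consistent parsing~\cite{MSU97,CM07}. On words of length at most $N$, it gives a grammar of size $O(C(w)\log N\log^*N)$ in which an edit changes $O(\log N\log^*N)$ rules~\cite{NIIBT16}. Refinements reach the space bound that is optimal in terms of substring complexity~\cite{NT26}, but this bound can still exceed $C(w)$ by a logarithmic factor. In fact, no grammar achieves size $O(C(w))$ on all words~\cite{CLL05}. To our knowledge, no parser was known to combine $O(C(w))$ phrases with polylogarithmically many changes per edit. We construct one, and we find the constant at which this becomes possible.

\subsection{Our Results}

A \emph{parser} maps each word of length at most $N$ to a valid, not necessarily greedy, LZ77 parse. It has \emph{ratio} $r$ if it outputs at most $r\,C(w)$ phrases on every word $w$. It has \emph{recourse} $R$ if its outputs on two words that differ by one edit differ in at most $R$ phrases. Then $k$ edits change at most $kR$ phrases. A randomized parser uses the same random bits on all inputs, and both quantities are taken in expectation. Precise definitions are in Section~\ref{sec:prelim}.

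A parser sees only its input. It knows neither an earlier version of the word nor the place of the edit, so it cannot proceed by patching an old parse.

\subsubsection{A Deterministic Parser with Constant Ratio}

Our first parser has the size of LZ77, up to a constant, and almost the recourse of locally consistent parsing.

\begin{restatable}{theorem}{ThmDet}\label{thm:det}
There is a deterministic polynomial-time parser with ratio $O(1)$ and recourse
\[
\log N\cdot(\log\log N)^{1+o(1)}
\]
under insertions, deletions and substitutions.
\end{restatable}

\subsubsection{Nearly Tight Upper and Lower Bounds Depending on the Ratio}

For a set $S$ of positions of $w$, let $C_S(w)$ be the least number of phrases needed when no copy may read a position of $S$. Define
\[
\Chat_\lambda(w)=\max_S\ \bigl(C_S(w)-\lambda|S|\bigr).
\]
Overwriting $S$ with fresh letters forces at least $C_S(w)$ phrases. Hence a parser with recourse $\lambda$ must already spend $\Chat_\lambda(w)$ phrases on $w$. This argument only looks at sizes. Our main theorem says that, on every word, it is essentially the only obstacle to stability.

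\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Fix $0<\eps\le1$, and let $1\le\lambda\le N$.
\begin{enumerate}
\item There is a randomized polynomial-time parser with recourse $\lambda\cdot(\log N)^{O(1/\eps)}$ that outputs at most $(1+\eps)\,\Chat_\lambda(w)$ phrases, for every word $w$ and every choice of the random bits.
\item If the alphabet has at least $2N$ letters, every parser with recourse $\lambda$ outputs at least $\Chat_\lambda(w)$ phrases in expectation, for every word $w$.
\end{enumerate}
\end{restatable}

Thus a bound on how $k$ edits affect the \emph{size} of LZ77, provided it is linear in $k$, yields a parser whose \emph{phrases} are stable. This gives the following trade-off, in which $\widetilde\Theta$ hides factors polylogarithmic in $N$.

\begin{restatable}{corollary}{CorTri}\label{cor:tri}
Fix $r\ge1$, and suppose that the alphabet has at least $2N$ letters. The optimal recourse of a randomized parser with ratio $r$ is $\Theta(N)$ if $r=1$, and it is
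\[
\begin{cases}
\widetilde\Theta(N^{2/3}) & \text{if } 1<r<2,\\
\widetilde\Theta(N^{1/2}) & \text{if } 2<r<3,\\
\text{at most }(\log N)^{O(1)} & \text{if } r>3.
\end{cases}
\]
The upper bounds are achieved in polynomial time and also hold for smaller alphabets.
\end{restatable}

\begin{remark}
The lower bounds for $1<r<3$ follow from words constructed in~\cite{BHLZ26}. Our contribution is that they can be matched. In particular, the constant $3$ of~\cite{BHLZ26} is exactly the threshold at which LZ77 parsing can be made stable.
\end{remark}

\subsubsection{Stable Compressed Files}

A compressed file also records where each phrase is copied from. This information can be made stable as well.

\begin{restatable}{theorem}{ThmFiles}\label{thm:files}
The following two statements hold.
\begin{enumerate}
\item If the edits are substitutions, Theorem~\ref{thm:main}(1) remains true when the output is the usual sequence of triples (source, length, letter) and the recourse counts changed triples.
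\item The output of any parser can be encoded with one record of $O(\log N)$ bits per phrase, where a record depends only on the word spelled by the phrase and on a shared random seed. A polynomial-time decoder recovers any given input with probability at least $1-1/N$.
\end{enumerate}
\end{restatable}

The files of the first statement are read by the ordinary LZ77 decoder. The second statement and Theorem~\ref{thm:det} give files of $O(C(w)\log N)$ bits such that words at edit distance $k$ have files at edit distance at most $k\log^{2+o(1)}N$.

\subsection{Organization of the Paper and Technical Overview}

Section~\ref{sec:prelim} contains the definitions and three bounds on $C_S(w)$.

Section~\ref{sec:det} proves Theorem~\ref{thm:det}. To shrink a parse, one would like to merge adjacent phrases whenever their union has an earlier occurrence. This test is unstable, because many unions may depend on the same letter. We therefore let each position support only two merges, which leads to a bipartite matching problem. The inequality $C_S(w)\le3C(w)+2|S|$, a form of the theorem of~\cite{BHLZ26}, is exactly Hall's condition for all but $3C(w)$ merges to succeed. An edit may change the matching completely. However, the \emph{set} of successful merges is the greedy basis of a matroid, and it barely changes. After $O(\log^*N)$ rounds of merging, the ratio is constant.

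Section~\ref{sec:fine} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:tri}. We split the word into segments of $O(1/\eps)$ phrases and parse all segments again in parallel, one phrase per round. Now the length of a match matters, and not only its existence. Each segment takes the longest match available to it, and a position becomes less available as the demand for it grows. We show that this system has a unique equilibrium, and that the equilibrium is Lipschitz in the $\ell_1$ norm. All matches that may be unavailable meet one small set $S$, so the result competes with the best parse that avoids $S$.

Several ingredients are borrowed. The pruned hierarchies resemble block trees~\cite{BCG21}. The passage from a logarithmic ratio to a constant one, followed by a new parse of short segments, follows the small-space algorithm of Fischer, Gagie, Gawrychowski and Kociumaka~\cite{FGGK15}, where stability plays no role. Rounding a stable fractional solution with shared randomness is a common design for Lipschitz algorithms~\cite{KY23}. The monotonicity behind our equilibrium is a version of the gross substitutes condition from economics~\cite{KC82}.

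The appendices contain the deferred proofs, including that of Theorem~\ref{thm:files}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All input words are nonempty, have length at most $N$, and are written over an integer alphabet of size $N^{O(1)}$. Parsers know $N$, and asymptotic statements are for $N\to\infty$. Logarithms are in base $2$. We write $w[a:b]$ for the word spelled by the interval of positions $[a,b]$. An \emph{earlier occurrence} of an interval is an interval that spells the same word and starts strictly before it. The two may overlap. The \emph{cuts} of a partition of $[1,|w|]$ into intervals are the last positions of these intervals.

We write $\TV$ for total variation distance. We use \emph{correlated sampling}~\cite{KT02,Hol09}. To sample from a distribution $\mu$ on a finite set $\Omega$, read a shared sequence of independent uniform pairs $(o,t)\in\Omega\times[0,1]$ and return the first $o$ with $t<\mu(o)$. The samples obtained for $\mu$ and $\mu'$ differ with probability at most $2\,\TV(\mu,\mu')$.

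\subsection{LZ77 parsing}

The \emph{copied part} of an interval $[a,b]$ is $[a,b-1]$. If $a<b$, a \emph{source} of $[a,b]$ is an earlier occurrence of its copied part. An interval is \emph{admissible} if it has length one or has a source. A \emph{parse} of $w$ is a partition of $[1,|w|]$ into admissible intervals, called \emph{phrases}. Subintervals of admissible intervals are admissible. Hence any refinement of a parse is a parse, and the greedy parse has the minimum number $C(w)$ of phrases. This is the self-referential variant of LZ77 used in~\cite{BHLZ26,Ine26}.

\subsection{Recourse}

Two words are \emph{neighbors} if they can be written $w=uxv$ and $w'=uyv$ with $|x|,|y|\le1$. Given such a decomposition, we identify the positions of $u$ in the two words, and likewise those of $v$. The positions of $x$ and $y$ are the \emph{edited} positions. An interval is \emph{intact} if it lies within $u$ or within $v$.

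Let $\cF$ and $\cF'$ be families of intervals of $w$ and $w'$. An interval is \emph{common} if it is intact and belongs to both families. We let $d(\cF,\cF')$ be the total number of members of $\cF$ and $\cF'$ that are not common. If the families are partitions and $t$ positions are cuts of only one of them, then $d(\cF,\cF')=O(t+1)$.

\begin{definition}[Ratio and recourse]
A parser $A$ has \emph{ratio} $r$ if $\mathbb E|A(w)|\le r\,C(w)$ for every $w$. It has \emph{recourse} $R$ if $\mathbb E\,d(A(w),A(w'))\le R$ for all neighbors $w,w'$ and all decompositions as above, where both runs use the same random bits.
\end{definition}

In the rest of the paper, primed objects are those computed from $w'$.

\subsection{Parses that avoid a set of positions}

Let $S\subseteq[1,|w|]$. An interval is \emph{$S$-admissible} if it has length one or has a source disjoint from $S$. This property also passes to subintervals. Let $C_S(w)$ be the least size of a partition of $[1,|w|]$ into $S$-admissible intervals. Taking $S=\emptyset$ shows that $\Chat_\lambda(w)\ge C(w)$.

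Let $w_S$ be obtained from $w$ by writing distinct fresh letters at the positions of $S$. In $w_S$, neither a source nor the copied part of a phrase can contain one of these letters. Therefore
\begin{equation}\label{eq:fresh}
\text{every admissible interval of $w_S$ is $S$-admissible in $w$.}
\end{equation}

\begin{proposition}\label{prop:avoid}
For every word $w$ and every set $S$ of positions,
\begin{align}
C_S(w)&\le 3\,C(w)+2|S|,\label{eq:three}\\
C_S(w)&\le 2\,C(w)+(\sqrt{2N}+3)\,|S|,\label{eq:two}\\
C_S(w)&\le C(w)+(4N^{2/3}+4)\,|S|.\label{eq:one}
\end{align}
\end{proposition}

The first and last inequalities are variants of results in~\cite{BHLZ26,Ine26}. The counterpart of~\eqref{eq:two} in~\cite{BHLZ26} has an error term of order $|S|^{3/2}\sqrt N$, whereas we need one that is linear in $|S|$. All three are proved in Appendix~\ref{app:avoid}.

\section{A general upper bound on the recourse}\label{sec:det}

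This section proves our deterministic result.

\ThmDet*

We need two tools. The first proposes groups of phrases to merge. The second decides which of the proposed merges to carry out.

\subsection{Hierarchies}

We use the following form of deterministic coin tossing~\cite{CV86}.

\begin{lemma}[{\cite{MSU97}, see also \cite[Lemma 4]{NIIBT16}}]\label{lem:msu}
For every $W$ there are $\rho=\log^*W+O(1)$ and a rule with the following properties. The rule splits any sequence of at least two integers from $[1,W]$, in which adjacent entries differ, into groups of $2$ to $4$ consecutive entries. Whether a group ends at index $j$ is a fixed function of the entries of indices $j-\rho,\dots,j+\rho$, where missing entries are read as $0$. The rule runs in time polynomial in $\log W$ and the length of the sequence.
\end{lemma}

\begin{definition}[Hierarchy]
The \emph{hierarchy} over a partition $\cP$ of $[1,|w|]$ is a sequence of coarser and coarser partitions $\cH_0=\cP,\cH_1,\cH_2,\dots$. The members of $\cH_i$ are the \emph{blocks of level $i$}. A block of even level is labeled by the word that it spells.
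\begin{itemize}
\item For odd $i$, a block of level $i$ is a maximal run of blocks of level $i-1$ with equal labels. It is labeled by that label together with the length of the run.
\item For even $i\ge2$, the blocks of level $i$ are the groups that Lemma~\ref{lem:msu} forms from the labels of level $i-1$. If there is only one block, it is kept.
\end{itemize}
The \emph{children} of a block are the blocks of the previous level that it contains.
\end{definition}

Adjacent blocks of odd level have different labels, so the lemma applies. Labels are integers of $O(N\log N)$ bits, so $\rho=O(\log^*N)$. Note that $|\cH_{2h}|\le\max(1,|\cP|/2^h)$.

The next lemma is the usual local consistency property.

\begin{lemma}[Windows]\label{lem:window}
Consider hierarchies over partitions $\cP$ and $\cP'$ of two words, which may be equal.
\begin{enumerate}
\item Let $F$ and $F'$ be unions of consecutive members of $\cP$ and $\cP'$ that spell the same sequence of words, and identify $F$ with $F'$. There are intervals $F=F_0\supseteq F_1\supseteq\cdots$, possibly empty, such that $F_i$ is a union of the same labeled blocks of level $i$ in both hierarchies, and $F\setminus F_i$ contains $O(\rho)$ cuts of level $i$ of either hierarchy.
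\item If the words are neighbors, then at each level all but $O(\rho\,(d(\cP,\cP')+1))$ blocks are common and have the same descendants in both hierarchies.
\end{enumerate}
\end{lemma}

We also use a hierarchy to charge each occurrence to one of its positions. The \emph{letter hierarchy} of $w$ is the hierarchy over the partition into single letters. For $a<b$, let $i$ be the highest level of the letter hierarchy that has a cut in $[a,b-1]$. The \emph{anchor} of $[a,b]$ is the leftmost cut of level $i$ in $[a,b-1]$. The anchor of $[a,a]$ is $a$. An interval $J$ is \emph{aperiodic} if the word that it spells has no period $q\le|J|/3$.

\begin{lemma}[Anchors]\label{lem:anchor}
Let $w,w'$ be neighbors. Call a position \emph{unsafe} if, in one of the two words, it is the anchor of an aperiodic interval that is not intact or has a different anchor in the other word. There are $O(\rho\log N)$ unsafe positions.
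\end{lemma}

Both lemmas are proved in Appendix~\ref{app:hier}.

\subsection{A stable test for earlier occurrences}

Let $I$ be an interval whose word has smallest period $q$. The \emph{head} of $I$ is $I$ itself if $I$ is aperiodic, and the prefix of $I$ of length $2q$ otherwise.

Heads are aperiodic. Indeed, suppose that the prefix of length $2q$ had a period $q'\le2q/3$. By the theorem of Fine and Wilf~\cite{FW65}, it would have period $\gcd(q,q')<q$, and so would $I$. Moreover, the part of $I$ after its head, if nonempty, also occurs $q$ positions earlier. Thus, if the head of $I$ has an earlier occurrence, cutting $I$ at the end of its head gives at most two admissible intervals.

The next proposition is the core of the deterministic parser.

\begin{proposition}\label{prop:test}
There is a deterministic polynomial-time algorithm which, given $w$ and a family $\cF$ of disjoint intervals, selects a subfamily $\cR$ of \emph{rejected} intervals such that:
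\begin{enumerate}
\item the head of every interval of $\cF\setminus\cR$ has an earlier occurrence;
\item $|\cR|\le3\,C(w)$;
\item for neighbors $w,w'$, we have $d(\cR,\cR')=O(d(\cF,\cF')+\rho\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form a bipartite graph with $\cF$ on the left and two copies of each position on the right. Join $I$ to both copies of $c$ if some earlier occurrence of the head of $I$ has anchor $c$. Scan $\cF$ from left to right. Accept an interval if some matching covers it together with all previously accepted intervals, and reject it otherwise. Item~1 is immediate.

The subfamilies covered by a matching are the independent sets of a matroid~\cite{EF65}. The accepted intervals form its greedy basis, so their number is the size of a maximum matching.

\smallskip\noindent\emph{Item 2.}
Let $\cG\subseteq\cF$. The vertices adjacent to $\cG$ are the $2|S|$ copies of some set $S$ of positions. By~\eqref{eq:three}, there is a partition of $[1,|w|]$ into at most $3C(w)+2|S|$ intervals that are $S$-admissible. Suppose that the head of some $I\in\cG$ contains no cut of this partition. Then it lies in the copied part of one of these intervals, and so it has an earlier occurrence disjoint from $S$. The anchor of this occurrence is adjacent to $I$ and is not in $S$, a contradiction. Since the heads are disjoint, we get $|\cG|\le3C(w)+2|S|$. By the deficiency form of Hall's theorem, a maximum matching misses at most $3C(w)$ intervals.

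\smallskip\noindent\emph{Item 3.}
We claim that deleting one vertex of the graph changes the status of at most one remaining interval. An interval is accepted exactly when it is outside the span of the intervals before it. So if we delete an interval, all other accepted intervals stay accepted. As the rank does not increase, at most one rejected interval becomes accepted. Deleting a right vertex has the same effect as adding a left vertex that is adjacent only to it and is scanned first. This reverses a deletion of the first kind, and the claim follows.

Now delete from both graphs the intervals that are not common, and the copies of all edited or unsafe positions. By Lemma~\ref{lem:anchor}, this takes $O(d(\cF,\cF')+\rho\log N)$ deletions. Consider a remaining edge between $I$ and $c$ in either graph. It is witnessed by an aperiodic occurrence with anchor $c$. Since $c$ is not unsafe, this occurrence is intact and has anchor $c$ in the other word, where it witnesses the same edge. The two remaining graphs are therefore equal, and they are scanned in the same order. Item~3 follows from the claim.
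\end{proof}

\subsection{Coarsening a parse}

The \emph{parts} of a block of even level $i\ge2$ are its children. The parts of a block of odd level are its first child and, if there are other children, their union, which we call a \emph{tail}. A block has at most four parts. A tail is admissible, since it also occurs one child earlier.

Let $\cP$ be a parse, let $h\ge1$, and let $\cH_0,\dots,\cH_{2h}$ be the first levels of the hierarchy over $\cP$. For $1\le i\le2h$, let $\cR_i\subseteq\cH_i$ be a set of rejected blocks such that the head of every block of $\cH_i\setminus\cR_i$ has an earlier occurrence. The \emph{coarsening} of $\cP$ is the partition $\cQ$ with the following cuts. For every block of $\cH_{2h}$, and for every part of every rejected block, we cut at its end and at the end of its head.

\begin{lemma}\label{lem:coarse}
The partition $\cQ$ is a parse, and $|\cQ|\le2|\cH_{2h}|+8\sum_i|\cR_i|$. For neighbors $w,w'$,
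\[
d(\cQ,\cQ')=O\Bigl(h\rho\,(d(\cP,\cP')+1)+\sum_i d(\cR_i,\cR'_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Start from $\cH_{2h}$ and repeatedly replace a rejected block by its parts. This ends with a partition into tails, phrases of $\cP$, and unrejected blocks of positive level. Cutting the latter at the ends of their heads gives a parse. All its cuts are cuts of $\cQ$, so $\cQ$ is a parse.

A block of $\cH_{2h}$ contributes at most two cuts, and a rejected block at most eight. This gives the bound on $|\cQ|$. A common block with the same children and the same status in both words contributes the same cuts in both. The last bound thus follows from Lemma~\ref{lem:window}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Write $z=C(w)$. We first coarsen the parse into single letters, with $h=\lceil\log N\rceil$. In this first round only, a block is rejected when no earlier block of its level spells the same word.

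Apply Lemma~\ref{lem:window}(1) to the copied part of a greedy phrase and one of its sources. No block of level $i$ inside the window $F_i$ is rejected. Hence $O(\rho)$ rejected blocks of level $i$ end in each greedy phrase, and $|\cR_i|=O(\rho z)$. For neighbors, all but $O(\rho)$ blocks of each level are common. Deleting a block from a level changes the status of at most one other block, so $d(\cR_i,\cR'_i)=O(\rho)$. By Lemma~\ref{lem:coarse}, we obtain a parser with ratio $r_1$ and recourse $R_1$, where we may take both to be $\Theta(\rho\log N)$.

Suppose that we have a parser with ratio $r_t>512$ and recourse $R_t\ge\log N$. Coarsen its output with $h_t=\lceil\log r_t\rceil$, and choose each $\cR_i$ by applying Proposition~\ref{prop:test} to $\cH_i$. Then $|\cH_{2h_t}|\le z$, so the new parse has at most $2z+8\cdot2h_t\cdot3z\le50h_tz$ phrases. By Lemmas~\ref{lem:window}(2) and~\ref{lem:coarse} and Proposition~\ref{prop:test}(3), we may take
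\[
r_{t+1}=50\lceil\log r_t\rceil,\qquad R_{t+1}=O(\rho h_t)\cdot R_t .
\]
These parameters depend only on $N$. After $O(\log^*N)$ rounds, the ratio is at most $512$. We have $h_1=O(\log\log N)$ and $h_t=O(\log\log\log N)$ for $t\ge2$. The final recourse is therefore at most
\[
O(\rho^2\log N\log\log N)\cdot O(\rho\log\log\log N)^{O(\log^*N)}=\log N\cdot(\log\log N)^{1+o(1)}.\qedhere
\]
\end{proof}

The next section uses Theorem~\ref{thm:det} in the following form.

\begin{lemma}[Segments]\label{lem:segments}
Fix an integer $B\ge2$. There is a deterministic polynomial-time algorithm that computes a parse $\cB$ of $w$, called the \emph{backup parse}, and a partition of $[1,|w|]$ into at most $1+1024\,C(w)/B$ \emph{segments}. Each segment is a union of at most $B$ backup phrases. Both partitions have recourse $O_B(\log^2N)$.
\end{lemma}

\begin{proof}
Let $\cP$ be the parse of Theorem~\ref{thm:det}, let $h=\lceil\log B\rceil$, and build the hierarchy over $\cP$. Starting from $\cH_{2h}$, replace blocks by their parts until only tails and phrases of $\cP$ remain. This gives a parse $\cB$ with $|\cB|\le|\cP|\le512\,C(w)$. Each block of $\cH_{2h}$ contains at most $8^h$ of its phrases. Split each such block, from left to right, into segments of $B$ phrases, the last of which may be shorter. There are at most $|\cH_{2h}|+|\cB|/B\le1+1024\,C(w)/B$ segments.

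For neighbors, Lemma~\ref{lem:window}(2) shows that all but $O(\rho\,(d(\cP,\cP')+1))=O(\log^2N)$ blocks of level $2h$ are treated identically. Each of the others accounts for at most $8^h$ phrases and at most $8^h$ segments.
\end{proof}

\section{Fine-grained upper and lower bounds on the recourse}\label{sec:fine}

We now replace the constant of Theorem~\ref{thm:det} by a bound that is nearly optimal on each word.

\ThmMain*

\subsection{Markets}

We first describe an abstract way to share scarce resources. Fix a finite universe of \emph{slots}, each with a \emph{capacity} $\kappa_s>0$, and let $\beta=\lceil2\ln N\rceil$. A \emph{price vector} $\pi$ gives each slot a price $\pi_s\in[0,\infty]$. There is also a dummy option $\bot$, whose price is always $0$.

\begin{definition}[Client]
A \emph{client} maps each price vector $\pi$ to a probability distribution $x(\pi)$ on the slots and $\bot$. It gives no mass to slots of infinite price. Whenever $\pi\le\pi'$ coordinatewise, it satisfies
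\begin{equation}\label{eq:client}
x_s(\pi')\ \ge\ e^{-(\pi'_s-\pi_s)}\,x_s(\pi)
\end{equation}
for every option $s$ with $\pi_s<\infty$, including $\bot$.
\end{definition}

We use two kinds of clients. A \emph{list client} has an ordered list of slots. It opens each slot $s$ independently with probability $e^{-\pi_s}$ and takes the first open one, or $\bot$ if there is none. A \emph{set client} has a set of slots and takes $s$ with probability proportional to $e^{-\pi_s}$, or $\bot$ if all its slots have infinite price. In both cases, $x_s(\pi)$ is $e^{-\pi_s}$ times a nondecreasing function of $\pi$ as long as $\pi_s<\infty$. So~\eqref{eq:client} holds.

\begin{definition}[Market]
A \emph{market} consists of a finite family of clients $(x^j)_j$ and a set of \emph{present} slots. A nonnegative vector $L$ of \emph{loads} on the present slots determines the prices
\[
\pi_s(L)=\beta\cdot\max(0,\ L_s/\kappa_s-1)
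\]
for present slots, and $\pi_s(L)=\infty$ for absent ones. It is an \emph{equilibrium} if $L_s=\sum_jx^j_s(\pi(L))$ for every present slot $s$.
\end{definition}

\begin{proposition}\label{prop:market}
Every market has a unique equilibrium. Moreover, consider two markets on the same universe, with equilibrium prices $\pi$ and $\pi'$. Suppose that $d$ clients belong to only one market, that the slots present in only one market have total capacity $\kappa^*$, and that in both equilibria every load is at most $\Lambda$ times the capacity. Then
\[
\sum_{j\text{ in both markets}}\TV\bigl(x^j(\pi),x^j(\pi')\bigr)\ \le\ (1+\beta\Lambda)(d+\Lambda\kappa^*).
\]
\end{proposition}

The proof is in Appendix~\ref{app:market}. We work with exact equilibria below. The same appendix shows that approximations computable in polynomial time give the same guarantees.

\subsection{A stable greedy step}

The next proposition selects one phrase at the start of each of many intervals.

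\begin{proposition}\label{prop:step}
Let $T\ge1$. There is a randomized polynomial-time algorithm which, given $w$ and a family $\cF$ of disjoint intervals, selects a nonempty admissible prefix of each $I\in\cF$ such that:
\begin{enumerate}
\item there is a set $S$ of at most $|\cF|/T$ positions such that the selected prefix of every $I\in\cF$ is always at least as long as every $S$-admissible prefix of $I$;
\item for neighbors $w,w'$, the expected number of common intervals whose two selected prefixes differ is $O(\log N)\cdot(d(\cF,\cF')+T\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every scale $0\le i\le\log N$ and every position $q$, create a present slot $(i,q)$ of capacity $T/2^i$. An interval $J$ \emph{passes through} the slots $(\lfloor\log|J|\rfloor,q)$ with $q\in J$.

A \emph{match} of $I\in\cF$ is a source of a prefix of $I$. If some match of $I$ passes through a slot, the \emph{value} of the slot for $I$ is the greatest length of such a match. We make $I$ a list client, which lists these slots by decreasing value and breaks ties by position. The value of $\bot$ is $0$.

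At the equilibrium prices, the value of the option taken by $I$ has some distribution on $\{0,\dots,N\}$. We draw $\ell$ from it by correlated sampling, and select the prefix of $I$ of length $\ell+1$. This prefix is admissible.

\smallskip\noindent\emph{Item 1.}
Let $L$ be the equilibrium, and let $n_i$ be the number of slots of scale $i$ with positive price. These slots have load above their capacity, so $\sum_in_iT/2^i\le\sum_sL_s\le|\cF|$. For each $i$, sort the positions of these $n_i$ slots and put every $2^i$-th one into $S$. Then $|S|\le|\cF|/T$.

Let $J$ be a match of $I$ that is disjoint from $S$, and let $i=\lfloor\log|J|\rfloor$. It passes through at least $2^i$ slots of scale $i$ with consecutive positions. If they all had positive price, $J$ would meet $S$. So one of them has price $0$ and is always open. Its value is at least $|J|$, and hence $\ell\ge|J|$.

\smallskip\noindent\emph{Item 2.}
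We first check that $L_s\le2\kappa_s$ for every slot. Otherwise $\pi_s>\beta$, and $L_s\le Ne^{-\beta}\le1/N\le\kappa_s$, a contradiction.

Let $w=uxv$ and $w'=uyv$. Identify the slots $(i,q)$ of the two words if $q$ is followed by at least $2^{i+1}$ letters of $u$ or preceded by at least $2^{i+1}$ letters of $v$. Call these slots \emph{shared}. Regard all other slots as distinct, each being present in only one market. There are $O(2^i)$ of them at scale $i$, so $\kappa^*=O(T\log N)$.

Every interval that passes through a shared slot is intact. Hence a common interval $I$ lists the same shared slots in both words, with the same values and in the same order. Its two lists can therefore be merged into one. Absent slots are never open, so the merged list defines a single client that describes $I$ in both markets. Each slot on this list has a single value for $I$.

Apply Proposition~\ref{prop:market} with $\Lambda=2$. The total variation distances between the two distributions of $\ell$, summed over the common intervals, are at most $(1+2\beta)(d(\cF,\cF')+2\kappa^*)$. Correlated sampling loses a factor of at most $2$.
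\end{proof}

\subsection{A nearly optimal parser for every word}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bound. Let $A$ have recourse $\lambda$, and let $S$ be a set of positions. The alphabet is large enough to form $w_S$, which is $|S|$ substitutions away from $w$. By~\eqref{eq:fresh},
\[
C_S(w)\le\mathbb E|A(w_S)|\le\mathbb E|A(w)|+\lambda|S|.
\]
Maximizing over $S$ proves the second statement.

\paragraph{The parser.}
Let $z=C(w)$, $B=\lceil2048/\eps\rceil$ and $T=\lceil4\lambda B/\eps\rceil$. Compute the segments and the backup parse of Lemma~\ref{lem:segments}. The number $m$ of segments satisfies $m\le1+\eps z/2\le2z$.

We run $B$ rounds with independent random bits. Let $\cF_1$ be the family of segments. In round $t$, apply Proposition~\ref{prop:step} to $\cF_t$ and remove the selected prefix from each interval. The nonempty remainders form $\cF_{t+1}$. If a segment is exhausted after $B$ rounds, we output the prefixes removed from it. Otherwise we output its backup phrases. Either way, a segment receives at most $B$ phrases.

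\paragraph{The number of phrases.}
Fix the random bits. Let $S$ be the union of the $B$ sets given by Proposition~\ref{prop:step}(1). Then $\lambda|S|\le\lambda Bm/T\le\eps z/2$. In every round, each selected prefix is at least as long as every $S$-admissible prefix of its interval.

Take an optimal partition into $S$-admissible intervals and add the cuts of the segments. This splits each segment $I$ into some number $c_I$ of $S$-admissible pieces, with $\sum_Ic_I\le C_S(w)+m-1$. Suffixes of pieces are $S$-admissible. By induction on $t$, the first $t$ rounds therefore remove at least the first $\min(t,c_I)$ pieces of $I$. If $c_I\le B$, the segment is exhausted within $c_I$ rounds. If $c_I>B$, it receives at most $B<c_I$ phrases. So the total number of phrases is at most
\[
C_S(w)+m-1\ \le\ \Chat_\lambda(w)+\lambda|S|+\eps z/2\ \le\ (1+\eps)\,\Chat_\lambda(w).
\]

\paragraph{The recourse.}
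Let $w,w'$ be neighbors and let $d_t=\mathbb E\,d(\cF_t,\cF'_t)$. Let $e_t$ be the expected number of common intervals whose selected prefixes differ in round $t$. We apply Proposition~\ref{prop:step}(2) conditionally on the earlier rounds, and obtain
\[
d_1=O_\eps(\log^2N),\qquad e_t\le O(\log N)\cdot(d_t+T\log N),\qquad d_{t+1}\le d_t+2e_t .
\]
By induction, $e_t=O_\eps(\lambda\log^{t+2}N)$ for $t\le B$.

Call a segment \emph{good} if it is common and the same prefixes are removed from it in both words. In expectation, at most $d_1+2\sum_te_t$ segments are not good, and each has at most $B$ phrases. Inside good segments, the two outputs differ only where the backup parses do. The recourse is thus $O_\eps(\lambda\log^{B+2}N)$, which is $\lambda\cdot(\log N)^{O(1/\eps)}$.
\end{proof}

\subsection{The recourse trichotomy}

\CorTri*

\begin{proof}
By Proposition~\ref{prop:avoid},
\[
\Chat_{4N^{2/3}+4}(w)\le C(w),\qquad
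\Chat_{\sqrt{2N}+3}(w)\le2\,C(w),\qquad
\Chat_{2}(w)\le3\,C(w).
\]
If $r>j$ with $j\in\{1,2,3\}$, apply Theorem~\ref{thm:main}(1) with the $j$-th of these values of $\lambda$ and with $\eps=\min(1,r/j-1)$. This gives the three upper bounds. For $r=1$, the greedy parser has recourse at most $2N$. The lower bounds are proved in Appendix~\ref{app:lower}.
\end{proof}

\section{Conclusion and Future Work}

Up to a factor $1+\eps$ in size and a polylogarithmic factor in recourse, keeping the phrases of an LZ77 parse stable costs no more than keeping their number stable. The restriction to edits of letters is needed: the examples of Shibata and Fujie~\cite{SF26} rule out a constant ratio with polylogarithmic recourse under cyclic rotations.

Some questions remain open. We do not know whether a constant ratio is compatible with \emph{constant} recourse. Corollary~\ref{cor:tri} does not cover the boundary ratios $r=2$ and $r=3$, and its lower bounds use large alphabets. It would also be interesting to derandomize Theorem~\ref{thm:main}, or to make the exponent of its logarithm independent of $\eps$.

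Finally, we have optimized neither the constants nor the running times. In particular, we bound the number of phrases that an edit changes, but not the time needed to find them.

\appendix

\section{Avoiding a set of positions}\label{app:avoid}

We prove Proposition~\ref{prop:avoid}. Fix the greedy parse of $w$, with $z=C(w)$ phrases, and fix a source for each phrase. A phrase of length one is given the empty source. The counting of breaks in the next lemma is the one used by Inenaga~\cite{Ine26}.

\begin{lemma}\label{lem:split}
The phrases of any subfamily $\cG$ of the greedy parse can be split into a total of at most $3|\cG|+2|S|$ intervals that are $S$-admissible.
\end{lemma}

\begin{proof}
We maintain, for each position $p$, a \emph{representative} $p+\delta(p)$ that carries the same letter. Initially $\delta=0$ everywhere. A \emph{break} is a position $p<|w|$ with $\delta(p)\ne\delta(p+1)$.

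Process the phrases of $\cG$ from left to right. Consider a phrase with source $J$ and copied part $J+t$, where $t>0$. For each $p\in J$, \emph{link} $p+t$ to the current representative of $p$. This representative precedes $p+t$, since it is either $p$ or a position of an earlier phrase. Cut the phrase
\begin{itemize}
\item at its last position,
\item at $p+t$, for each break $p$ with $p,p+1\in J$, and
\item at each position that is linked to a position of $S$.
\end{itemize}
Then set $\delta=t$ on $J$. In each resulting piece, the positions of the copied part are linked to consecutive earlier positions outside $S$. So the piece is $S$-admissible.

Processing a phrase removes the breaks at which it was cut and creates at most two. Hence there are at most $2|\cG|$ cuts of the second kind. A position can represent only itself and the position from which it was copied, and it loses each of these roles for good once it is used in it. So it is the target of at most two links, and there are at most $2|S|$ cuts of the third kind.
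\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Inequality~\eqref{eq:three} is Lemma~\ref{lem:split} applied to all phrases. For the other two, call a phrase \emph{clean}, as in~\cite{BHLZ26}, if it is disjoint from $S$. At most $|S|$ phrases are not clean. A phrase whose source is disjoint from $S$ is already $S$-admissible.

\smallskip\noindent\emph{Inequality~\eqref{eq:two}.}
Consider a clean phrase whose source $[a,b]$ meets $S$, and let $p$ be the last position of $S$ in $[a,b]$. Suppose that the source of an earlier clean phrase contains $[a,p]$. Then our phrase splits into two $S$-admissible intervals. The first spells $w[a:p]$, which occurs inside that clean phrase. The copied part of the second spells $w[p+1:b]$.

If there is no such earlier phrase, call our phrase \emph{new}. New phrases with the same $p$ have distinct values of $p-a+1$, and these values are lower bounds on their lengths. Since phrases are disjoint, there are at most $\sqrt{2N}$ new phrases for each $p$. Let $\cG$ consist of the phrases that are new or not clean, so that $|\cG|\le(\sqrt{2N}+1)|S|$. Lemma~\ref{lem:split} gives $C_S(w)\le2(z-|\cG|)+3|\cG|+2|S|$, which implies~\eqref{eq:two}.

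\smallskip\noindent\emph{Inequality~\eqref{eq:one}.}
This time, call a clean phrase \emph{new} if its source meets $S$ and differs from the sources of all earlier clean phrases. Every other clean phrase is $S$-admissible. New phrases have distinct sources. At most $N^{2/3}$ of these sources are longer than $N^{1/3}$, and at most $N^{2/3}$ of the others contain any given position. So there are at most $2N^{2/3}|S|$ new phrases. With $\cG$ defined as before, $|\cG|\le(2N^{2/3}+1)|S|$ and $C_S(w)\le(z-|\cG|)+3|\cG|+2|S|$, which implies~\eqref{eq:one}.
\end{proof}

\section{Properties of hierarchies}\label{app:hier}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
\emph{Item 1.} We construct the windows by induction. Let $b_i$ be the number of cuts of level $i$ in $F\setminus F_i$, in whichever hierarchy has more. Then $b_0=0$.

Suppose that $i$ is even. Split the sequence of blocks in $F_i$ into maximal runs of equal labels, and obtain $F_{i+1}$ by dropping the first and last run. The other runs are blocks of level $i+1$ in both hierarchies. A dropped run can contain a cut of level $i+1$ only at its end, so $b_{i+1}\le b_i+2$.

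Suppose that $i$ is odd. For every block of $F_i$ other than the first $\rho$ and the last $\rho$, the two hierarchies agree on whether a group ends there. Let $F_{i+1}$ start just after the first of these agreed group ends and stop at the last one. If there are fewer than two, let it be empty. Groups have at most four members, so we drop at most $2\rho+8$ blocks. The set $F\setminus F_{i+1}$ consists of at most two intervals, and no two consecutive cuts of level $i$ are both cuts of level $i+1$. Hence $b_{i+1}\le(b_i+2\rho+8)/2+1$.

For even $i$, this gives $b_{i+2}\le b_i/2+\rho+6$. So $b_i\le2\rho+14$ for all $i$.

\smallskip\noindent\emph{Item 2.}
Let $d=d(\cP,\cP')$. The common members of $\cP$ and $\cP'$ form at most $d+2$ maximal stretches of consecutive intervals within $u$ or within $v$. Apply item~1 to each stretch $F$. A block of level $i$ that ends in a window $F_i$ lies within it and is common. Its descendants are the same in both hierarchies, because the windows are nested. Any other block of level $i$ ends in some set $F\setminus F_i$, or at the end of a member of $\cP$ or $\cP'$ that is not common. There are $O(\rho(d+1))$ such blocks.
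\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Intervals of length one can make only the edited positions unsafe. Let $J=[a,b]$ be an aperiodic interval of $w$ with $a<b$. Let $c$ be its anchor, and let $i$ be the highest level with a cut in $[a,b-1]$. Then $i<2\lceil\log N\rceil$, and $J$ lies within one block of level $i+1$.

The interval $[a,b-1]$ contains at most three cuts of level $i$. If $i+1$ is even, this holds because that block has at most four children. If $i+1$ is odd, the block is a run. Four cuts would then place three full periods inside $J$, which is aperiodic.

Apply Lemma~\ref{lem:window}(1) to the letter hierarchies of $w=uxv$ and $w'=uyv$, once with $F=u$ and once with $F=v$. Call the resulting windows $U_j$ and $V_j$. In either word, $O(\rho)$ cuts of level $j$ lie outside $U_j\cup V_j$. We distinguish two cases.
\begin{itemize}
\item $J$ lies within neither $U_i$ nor $V_i$. Then either $c$ is outside both windows, or $J$ extends beyond the window that contains $c$. In the latter situation, $c$ is among the first three or last three cuts of level $i$ of that window. This leaves $O(\rho)$ possibilities for $c$.
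\item $J$ lies within $U_i$ or $V_i$. Then $J$ is intact and has the same cuts of level $i$ in both words. Its anchor in $w'$ is still $c$, unless one of these cuts $c'\in[a,b-1]$ is a cut of level $i+1$ in $w'$. Such a $c'$ is not a cut of level $i+1$ in $w$, so it lies outside $U_{i+1}\cup V_{i+1}$. There are $O(\rho)$ possibilities for $c'$, and $c$ is either $c'$ or one of the two cuts of level $i$ before it.
\end{itemize}
Summing over $i$, and exchanging the roles of $w$ and $w'$, gives $O(\rho\log N)$ unsafe positions.
\end{proof}

\section{Properties of markets}\label{app:market}

\begin{proof}[Proof of Proposition~\ref{prop:market}]
By~\eqref{eq:client}, if $\pi\le\pi'$ and $\pi_s<\infty$, every client satisfies
\begin{equation}\label{eq:loss}
x_s(\pi)-x_s(\pi')\ \le\ x_s(\pi)\cdot\min(1,\ \pi'_s-\pi_s).
\end{equation}
In particular, when prices rise, an option whose own price is unchanged loses no mass.

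\paragraph{Existence and uniqueness.}
Let $m$ be the number of clients, let $\kappa$ be the smallest capacity, and let $\eta=1/(1+m\beta/\kappa)$. On nonnegative load vectors, define
\[
D_s(L)=\sum_jx^j_s(\pi(L)),\qquad G(L)=(1-\eta)L+\eta D(L).
\]
The equilibria are the fixed points of $G$.

Let $L\le L'$. By~\eqref{eq:loss}, $D_s(L)-D_s(L')\le(m\beta/\kappa)(L'_s-L_s)$. The choice of $\eta$ then gives $G(L)\le G(L')$. Since $\bot$ loses no mass, we also have $\sum_sD_s(L')\le\sum_sD_s(L)$. Therefore
\[
\|G(L')-G(L)\|_1=\sum_s\bigl(G_s(L')-G_s(L)\bigr)\le(1-\eta)\|L'-L\|_1 .
\]
For arbitrary $L$ and $L'$, compare both with their coordinatewise maximum $L^+$, and use $\|L^+-L\|_1+\|L^+-L'\|_1=\|L-L'\|_1$. This shows that $G$ is a contraction of ratio $1-\eta$ in $\ell_1$. Hence it has a unique fixed point.

\paragraph{Stability of the loads.}
Let $M,M'$ be the two markets, let $L,L'$ be their equilibria, and let $\pi^+=\max(\pi,\pi')$. Let $Z$ be the set of slots present in both markets. Let $U$ consist of the slots $s\in Z$ with $L_s>L'_s$, together with all slots absent from $M$. Then $\pi^+=\pi$ on $U$, and $\pi^+=\pi'$ on all other options. So every client satisfies
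\[
\sum_{s\in U}x_s(\pi)\ \le\ \sum_{s\in U}x_s(\pi^+)\ \le\ \sum_{s\in U}x_s(\pi').
\]
Sum this over the clients of both markets. We find that $\sum_{s\in Z}\max(0,L_s-L'_s)$ is at most the number of clients that are only in $M$, plus the total load $L'_s$ of the slots that are present only in $M'$. Adding the symmetric inequality gives
\begin{equation}\label{eq:loads}
\sum_{s\in Z}|L_s-L'_s|\ \le\ d+\Lambda\kappa^*.
\end{equation}

\paragraph{Stability of the distributions.}
The distance $\TV(x^j(\pi),x^j(\pi^+))$ is the total mass lost by the options whose mass decreases. For $s\in Z$, we have $\pi^+_s-\pi_s\le(\beta/\kappa_s)\max(0,L'_s-L_s)$. Using~\eqref{eq:loss} and $L_s\le\Lambda\kappa_s$, and summing over the clients of both markets, we get
\[
\sum_j\TV\bigl(x^j(\pi),x^j(\pi^+)\bigr)\ \le\ \sum_{s\text{ only in }M}\Lambda\kappa_s+\beta\Lambda\sum_{s\in Z}\max(0,L'_s-L_s).
\]
Add the symmetric bound for $\pi'$ and apply the triangle inequality. By~\eqref{eq:loads}, the total is at most $\Lambda\kappa^*+\beta\Lambda(d+\Lambda\kappa^*)$.
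\end{proof}

\paragraph{Finite precision.}
Our markets have at most $N$ clients, $O(N\log N)$ slots, and capacities at least $1/N$. So $1/\eta=N^{O(1)}$. For any constant $c$, polynomially many iterations of $G$ from the zero vector, with $O(\log N)$ bits of precision, approximate the equilibrium $L$ within $N^{-c}$ in each coordinate. Subtracting $N^{-c}$ and truncating at zero gives an approximation $\widetilde L\le L$.

Every slot of price $0$ under $L$ still has price $0$ under $\widetilde L$, and this is all that Proposition~\ref{prop:step}(1) uses. We round the distribution of each client to multiples of $1/Q$, for an integer $Q=N^{O(1)}$, without enlarging its support. By~\eqref{eq:loss}, for large enough $c$ and $Q$ each rounded distribution is within $1/N$ of the exact one. This adds $O(1)$ to each sum of total variation distances. Correlated sampling can then scan the pairs $(o,t)$ with $t\in\{0,1/Q,\dots,1-1/Q\}$ in a shared random order, which takes polynomial time.

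\section{Lower bounds on the recourse}\label{app:lower}

We complete the proof of Corollary~\ref{cor:tri}. Let $A$ have ratio $r$ and recourse $R$. If $w$ and $w'$ differ by $k$ substitutions, then
\begin{equation}\label{eq:lower}
C(w')\le\mathbb E|A(w')|\le r\,C(w)+kR.
\end{equation}
An interval with no earlier occurrence contains a cut of every parse, since otherwise it would lie in a copied part. Below, distinct symbols denote distinct letters, and $M$ is as large as the length bound $N$ permits. The first two families are taken from~\cite{BHLZ26}.

\paragraph{Ratio below $3$.}
Let $w=a^Mbb\,a^{M+1}\#\prod_{i=0}^Ma^ibb\,a^{i+1}\#_i$, so that $M=\Theta(\sqrt N)$. Obtain $w'$ by replacing the first $bb$ with $cc$. In $w$, the prefix up to $\#$ takes four phrases and each later factor takes one, so $C(w)\le M+5$. In $w'$, none of the three pieces $a^ib$, $ba^{i+1}$ and $\#_i$ of the $i$-th factor occurs earlier, so $C(w')\ge3(M+1)$. For $r<3$, inequality~\eqref{eq:lower} gives $R=\Omega(\sqrt N)$.

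\paragraph{Ratio below $2$.}
Let $w=a^Mb\,a^M\#\prod_{i=0}^M\prod_{j=0}^Ma^ib\,a^j\#_{i,j}$, so that $M=\Theta(N^{1/3})$. Obtain $w'$ by replacing the first $b$ with $c$. Then $C(w)\le(M+1)^2+3$. In $w'$, neither of the pieces $a^iba^j$ and $\#_{i,j}$ of a factor occurs earlier, so $C(w')\ge2(M+1)^2$. For $r<2$, inequality~\eqref{eq:lower} gives $R=\Omega(N^{2/3})$.

\paragraph{Ratio $1$.}
Let $H=\prod_{i=1}^{3M-1}a_ia_{i+1}\#_i$, and define
\[
w=H\,a_1a_2\cdots a_{3M-1}\,b\,c,\qquad w'=H\,b\,a_2\cdots a_{3M}\,c .
\]
These words differ by two substitutions, and $M=\Theta(N)$. Every parse of either word has cuts at the end of $H$ and at the letter $b$. After $H$, no interval of length greater than three is admissible, while every interval of length three that starts with some $a_ia_{i+1}$ is. So an optimal parse of $w$ splits the first $3M$ letters after $H$ into $M$ phrases of length three. An optimal parse of $w'$ does the same with its last $3M$ letters. These two sets of phrases are disjoint. A parser with ratio $1$ is optimal with probability one, and hence $R=\Omega(N)$.

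\section{Stable compressed files}\label{app:files}

\ThmFiles*

\subsection{First statement}

Under substitutions, positions do not move. In the proof of Proposition~\ref{prop:step}, associate with each slot on the list of $I$ the leftmost among the longest matches of $I$ through that slot. For a common $I$ and a shared slot, this match is the same in both words. We apply correlated sampling to the match rather than to its length. The proofs of Proposition~\ref{prop:step} and Theorem~\ref{thm:main} then bound the number of selected prefixes whose length or source changes.

It remains to choose sources for the backup phrases. We run the algorithm of Lemma~\ref{lem:segments} over the alphabet enlarged by $N$ letters, so that it is also defined on all words $w_S$. Let $R=O_\eps(\log^2N)$, with $R\ge1$, be its recourse.

Create a slot $(i,q)$ of capacity $R$ for each scale $i$ and each position $q$ divisible by $2^i$. Every interval passes through at least one of these slots. Each backup phrase of length at least two becomes a set client, whose slots are those through which one of its sources passes. It takes a slot at the equilibrium prices and uses its leftmost source through that slot. We draw this source by correlated sampling.

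\paragraph{A Hall condition.}
For any set $D$ of slots, at most $R|D|$ clients have all their slots in $D$. Indeed, let $S$ be the set of positions of the slots of $D$. Every source of such a client meets $S$. By~\eqref{eq:fresh}, the client is not a backup phrase of $w_S$. But $|S|$ substitutions remove at most $R|S|\le R|D|$ backup phrases.

\paragraph{The loads.}
For an integer $t\ge1$, let $D_t$ be the set of slots with load greater than $tR$. Slots outside $D_t$ have price at most $\beta(t-1)$, and slots in $D_{t+1}$ have price greater than $\beta t$. So a client that has a slot outside $D_t$ gives mass at most $e^{-\beta}$ to each slot of $D_{t+1}$. Bounding the total load of $D_{t+1}$, we get
\[
(t+1)R\,|D_{t+1}|\ \le\ R\,|D_t|+Ne^{-\beta}\,|D_{t+1}|.
\]
Hence $t\,|D_{t+1}|\le|D_t|$. Since $|D_1|\le N$, the set $D_t$ is empty for some $t=O(\log N)$. We may thus take $\Lambda=O(\log N)$.

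\paragraph{The recourse.}
For two words that differ by a substitution, identify slots as in Proposition~\ref{prop:step}. Only $O(1)$ slots of each scale are not shared, so $\kappa^*=O(R\log N)$. A common backup phrase has the same shared slots in both words, with the same leftmost sources. The union of its two sets of slots therefore defines one client for both markets. By Proposition~\ref{prop:market}, the expected number of common backup phrases whose source changes is
\[
O\bigl(\beta\Lambda\,(R+\Lambda\kappa^*)\bigr)=O_\eps(\log^6N).
\]
This is within the bound of Theorem~\ref{thm:main}.\qed

\subsection{Second statement}

We use Karp--Rabin fingerprints~\cite{KR87}. Fix a prime $p=N^{O(1)}$ that exceeds $N^5$ and all letters, and let the seed be a uniform $\xi\in\mathbb F_p$. The fingerprint of a word $y_1\cdots y_\ell$ is $\sum_iy_i\xi^i\bmod p$. The record of a phrase consists of the length $\ell$ of its copied part, the fingerprint of that part, and its last letter.

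Suppose that the decoder has recovered $w[1:a-1]$ and reads a record with $\ell\ge1$. For each $s<a$, it forms the word obtained by copying $\ell$ letters from position $s$, with overlap allowed. It keeps a candidate that has the recorded fingerprint. The correct word is among the candidates, because the phrase is admissible.

For a fixed $w$, there are at most $N^3$ triples $(a,s,\ell)$. A wrong candidate has the same fingerprint as $w[a:a+\ell-1]$ with probability at most $N/p$. So decoding fails with probability at most $N^4/p\le1/N$.\qed

\end{document}
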